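\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[square, numbers, sort&compress]{natbib}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{fact}{Fact}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}
\title{A shorter proof that planar graphs are acyclically edge $(\Delta+6)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper edge coloring is acyclic if no cycle receives only two colors. Wang and Zhang proved that every planar graph with maximum degree $\Delta$ has an acyclic edge coloring with $\Delta+6$ colors. We give a much shorter, self-contained proof. The reducible configurations are derived from one list problem on the edges at a vertex, and the discharging has two rules.

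\medskip
{\bf Keywords:} Acyclic edge coloring; Acyclic chromatic index; Planar graph; Discharging
\end{abstract}

\section{Introduction}

Graphs are finite and simple. A proper edge coloring is {\em acyclic} if the union of any two color classes is a forest. The {\em acyclic chromatic index} $\chi'_a(G)$ is the smallest number of colors for which $G$ has such a coloring. The central problem on this parameter is due to Fiam\v{c}\'{\i}k \cite{Fiamcik} and to Alon, Sudakov and Zaks \cite{ASZ}.

\begin{conjecture}
Every graph $G$ satisfies $\chi'_a(G)\le\Delta(G)+2$.
\end{conjecture}

For general graphs, Alon, McDiarmid and Reed \cite{AMR} obtained a bound linear in $\Delta(G)$. Its constant has been lowered many times, for instance to $16$ by Molloy and Reed \cite{MR} and to $4$ by Esperet and Parreau \cite{EP}; see \cite{KLS} for recent progress.

For planar graphs, Basavaraju et al.\ \cite{BCCHM} proved the bound $\Delta(G)+12$. Guan, Hou and Yang \cite{GHY} reduced it to $\Delta(G)+10$, and Wang, Shu and Wang \cite{WSW} to $\Delta(G)+7$. Cranston \cite{Cranston} showed that $\Delta(G)$ colors suffice when $\Delta(G)$ is very large. Our subject is the following theorem of Wang and Zhang \cite{WZ}.

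\begin{theorem}\label{main}
Every planar graph $G$ satisfies $\chi'_a(G)\le\Delta(G)+6$.
\end{theorem}

The proof in \cite{WZ} imports six structural lemmas from \cite{HRW,WZ14}, uses minors as well as subgraphs, treats $5$-vertices by a case analysis four levels deep, and has nineteen discharging patterns for triangles. A preprint of Shu and Lin \cite{SL} gives the stronger bound $\Delta(G)+5$ by way of $32$ configurations in eight groups. We do not recover that bound. We prove Theorem~\ref{main} from Euler's formula and no other outside result.

The outline comes from earlier work. Deleting an edge at a vertex $v$, reducing the number of colors common to its ends, and counting how often each color occurs at the neighbors of $v$ is the method of \cite{BCCHM,WZ}. Lemmas~\ref{two}, \ref{three}, \ref{four} and~\ref{five} are versions of lemmas in \cite{WZ,WZ14}. From \cite{WZ} we also take the removal of $2$-vertices before discharging, the reuse of the color of a triangle edge at $v$, and the recoloring of a second edge in Lemma~\ref{three}(b).

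The savings come from three changes. First, we fix the coloring of $G-v$ and give each color a weight, so that only the colors occurring at no more than one neighbor of $v$ need attention. Lemma~\ref{light} restricts these colors sharply, for $3$-, $4$- and $5$-vertices at once. Second, if a $5$-vertex has no such color, we color its edges directly by shifting the colors around its neighborhood. Third, we discharge straight to the vertices of small degree, so that triangles need not be classified.

\section{Preliminary}

A $k$-, $k^+$- or $k^-$-vertex has degree $k$, at least $k$ or at most $k$, and the same notation applies to neighbors and faces. In an acyclic edge coloring, an {\em $(\alpha,\beta)$-path} is a maximal path whose edges have colors in $\{\alpha,\beta\}$. A vertex lies on at most one such path.

Fix $\Delta$ and put $\kappa=\Delta+6$. Until Section~\ref{sec:main}, $G$ is any graph of maximum degree at most $\Delta$ that has no acyclic edge coloring with $\kappa$ colors, although all its proper subgraphs have one.

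Let $v$ be a vertex with neighbors $u_0,\dots,u_{d-1}$. We call the indices $0,\dots,d-1$ {\em positions}. Color $G-vu_0$ acyclically with $\kappa$ colors, and let $\phi$ be the restriction of this coloring to $G-v$. Let $U_i$ be the set of colors {\em present} at $i$, that is, used by $\phi$ at $u_i$. Let $L_i$ be the set of the other colors, which are {\em absent} at $i$. Then $|U_i|=\deg(u_i)-1$ and $|L_i|\ge7$. For $i\ne0$ put $N_i=L_0\cap L_i$ and $n_i=|N_i|$, so that
\begin{equation}\label{ni}
n_i\ge 7-|U_0\setminus U_i|.
\end{equation}

For distinct positions $i,j$ and distinct colors $\alpha\in L_i$ and $\beta\in L_j$, the pairs $(i,\alpha)$ and $(j,\beta)$ {\em clash} if an $(\alpha,\beta)$-path of $\phi$ has ends $u_i$ and $u_j$. An assignment of distinct colors $c_i\in L_i$ to some positions is {\em valid} if no two pairs $(i,c_i)$ clash. This says exactly that giving each $vu_i$ the color $c_i$ extends $\phi$ acyclically. Hence no valid assignment covers all positions. The next fact follows from the definition, and we often use (a) and (b) without mention.

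\begin{fact}\label{clash}
\begin{enumerate}[label=(\alph*), nosep]
\item If $(i,\alpha)$ clashes with $(j,\beta)$, then $\alpha\in U_j$ and $\beta\in U_i$. Moreover, $\alpha$ appears at the other end of the edge colored $\beta$ at $u_i$.
\item Given $(i,\alpha)$ and $\beta$, there is at most one $j$ such that $(i,\alpha)$ clashes with $(j,\beta)$.
\item If $u_iu_k$ is an edge of color $r$ and $\alpha\in L_i\cap L_k$, then $(i,\alpha)$ clashes with no pair $(j,r)$.
\end{enumerate}
\end{fact}

For a color $\gamma$ let $B(\gamma)=\{i:\gamma\in U_i\}$. The {\em weight} of $\gamma$ is $\omega(\gamma)=|B(\gamma)|-2$. We call $\gamma$ {\em light}, {\em neutral} or {\em heavy} as its weight is negative, zero or positive. The total weight of the colors is
\begin{equation}\label{W}
W=\sum_{i=0}^{d-1}|U_i|-2\kappa=\sum_{i=0}^{d-1}(\deg(u_i)-1)-2\Delta-12.
\end{equation}

A {\em state} is a valid assignment $c_1,\dots,c_{d-1}$ to all positions except $0$. The coloring of $G-vu_0$ provides one. The colors $c_i$ are {\em used}, and all others are {\em unused}. Position $j$ {\em blocks} an unused color $\gamma\in L_i$ at $i$ if $(j,c_j)$ clashes with $(i,\gamma)$. If no position does so, then $\gamma$ is {\em free} at $i$. No color is free at $0$. If $\gamma$ is free at $i\neq0$, then replacing $c_i$ by $\gamma$ gives another state; we write $i\leftarrow\gamma$ for such a replacement. Fact~\ref{clash} gives the following.

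\begin{fact}\label{block}
Only positions in $B(\gamma)\setminus\{0\}$ can block $\gamma$, and each does so at no more than one position. Hence an unused color $\gamma$ is free at all but at most $2|B(\gamma)|$ positions.
\end{fact}

A position $i\ne0$ is {\em bad} if $c_i\in U_0$, and {\em good} otherwise. Only bad positions can block a color at $0$. Let $m$ be the number of bad positions, let $F$ be the set of unused colors in $L_0$, and put $T_i=F\cap L_i$. Then $|F|\ge 8-d+m$, so $m\ge1$ whenever $d\le5$. A state is {\em optimal} if $m$ is as small as possible. In an optimal state, no color of $F$ is free at a bad position.

If $k$ is the only bad position, we call a good position $i$ {\em movable} when $(0,c_i)$ does not clash with $(k,c_k)$.

\begin{lemma}\label{movable}
If $k$ is the only bad position, then every color of $N_k$ is used at a movable position, and no unused color is free at a movable position.
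\end{lemma}
\begin{proof}
A color of $N_k$ cannot be blocked at $0$, so it is used. Its position is good, and is movable by Fact~\ref{clash}(a). If $\gamma$ were free at a movable position $i$, then moving $c_i$ to $0$ and putting $\gamma$ at $i$ would give a valid assignment to all positions.
\end{proof}

\begin{lemma}\label{light}
Suppose that every $N_i$ is nonempty. In an optimal state, $F$ contains no light color. Moreover, if a color of $F$ is free at $i$, then $c_i$ is not light.
\end{lemma}
\begin{proof}
Suppose $\gamma\in F$ is light. Some position $k$ blocks it at $0$, so $B(\gamma)=\{k\}$ and $\gamma$ is free at every position other than $0$ and $k$. By optimality, $k$ is the only bad position. As $N_k\ne\emptyset$, this contradicts Lemma~\ref{movable}. For the second assertion, putting the free color at $i$ gives an optimal state in which the old color of $i$ belongs to $F$.
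\end{proof}

\section{Structural lemmas}

\subsection{Local structure on $2$- and $3$-vertices}

For $\mu\in U_0$, let $z_\mu$ be the neighbor of $u_0$ along the edge colored $\mu$.

\begin{lemma}\label{two}
We have $\delta(G)\ge2$, and every neighbor of a $2$-vertex has at least seven $7^+$-neighbors.
\end{lemma}
\begin{proof}
There is no isolated vertex, and $m\ge1$ excludes $d=1$. Let $d=2$. Each $\mu\in L_1$ forms a state, in which all colors of $L_0\setminus\{\mu\}$ are blocked at $0$. So $\mu\in U_0$, and at least six further colors appear at $z_\mu$. There are at least seven choices of $\mu$.
\end{proof}

\begin{lemma}\label{three}
Let $v$ be a $3$-vertex and let $w$ be a neighbor of $v$.
\begin{enumerate}[label=(\alph*), nosep]
\item We have $\deg(w)\ge8$, and $\deg(w)\ge9$ if $vw$ lies in a triangle.
\item Suppose that $vw$ lies in two triangles, that $\deg(w)\le10$, and that $w$ has at most five $6^+$-neighbors. Then $\deg(w)=10$, and any four $5^-$-neighbors of $w$ other than $v$ have degree sum at least $16$.
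\end{enumerate}
\end{lemma}
\begin{proof}
Take $u_0=w$. We may assume $|U_0|\le9$. We begin with two observations.

First, {\em $N_1$ or $N_2$ is empty.} Suppose not. The colors of $N_1\cup N_2$ are light, so by Lemma~\ref{light} they are all used in an optimal state. As $m\ge1$, this forces $N_1=N_2=\{\alpha\}$. Then $L_1$ and $L_2$ each have at least six colors in $U_0$, so they share a color $\mu\in U_0$. Assigning $\alpha$ to $0$, $\mu$ to $1$ and any third color of $L_2$ to $2$ is valid, a contradiction.

Second, {\em if $N_1=\emptyset\ne N_2$ and $wu_2$ is an edge of color $r$, then $r\notin L_1$.} Take $\beta\in N_2$. Since $L_0\cup L_1$ omits at most two colors, it contains a color $b\in L_2\setminus\{\beta\}$. If $r\in L_1$, then $(0,\beta),(1,r),(2,b)$ is valid by Fact~\ref{clash}(a) and~(c), a contradiction.

\step{(a)} By the first observation, $L_1$ or $L_2$ is contained in $U_0$, so $\deg(w)\ge8$. Suppose that $\deg(w)=8$ and $wu_2$ is an edge of color $r$. Then $N_2\neq\emptyset$ by \eqref{ni}, so $L_1\subseteq U_0\setminus\{r\}$. This is impossible, since $|L_1|\ge7$.

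\step{(b)} Let $q$ and $r$ be the colors of $wu_1$ and $wu_2$. Let $S$ be the set of colors $\mu\in U_0$ for which $z_\mu$ is a $5^-$-vertex. Then $|S|\ge\deg(w)-6$, and $q,r\notin S$ by (a).

Suppose $N_1=N_2=\emptyset$. Since $L_1\subseteq U_0\setminus\{q\}$, the set $L_1$ omits at most $\deg(w)-9$ colors of $S$, and the same holds for $L_2$. So $S\cap L_1\cap L_2$ has at least $12-\deg(w)\ge2$ colors; let $\mu,\mu'$ be two of them. Choose $\gamma\in L_0$ not appearing at $z_\mu$. Then $(0,\gamma)$ clashes with neither $(1,\mu)$ nor $(2,\mu)$, and with at most one of $(1,\mu')$ and $(2,\mu')$. Thus $\gamma,\mu,\mu'$ can be assigned validly, a contradiction.

By symmetry, we may now assume $N_1=\emptyset\ne N_2$. The second observation gives $L_1\subseteq U_0\setminus\{q,r\}$. Hence equality holds, $\deg(w)=10$, and $S\subseteq L_1$.

Suppose $c\in L_1\cap L_2$. Choose $\beta\in N_2$, $\mu\in S\setminus\{c\}$, and $\gamma\in L_0\setminus\{\beta\}$ not appearing at $z_\mu$. In the state $(1,c),(2,\beta)$, position $1$ blocks $\gamma$ at $0$. So $(0,\gamma)$ does not clash with $(2,c)$, and $(0,\gamma),(1,\mu),(2,c)$ is valid, a contradiction. Therefore $L_2\subseteq L_0\cup\{q\}$ and $n_2\ge6$.

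Take any state and put $a=c_1$. Every unused color of $N_2$ is blocked at $0$ by $1$, and so is free at $2$. Hence $(1,a),(2,b)$ is a state for every $b\in N_2$. It follows that $(0,\gamma)$ clashes with $(1,a)$ for every $\gamma\in N_2$. In particular, $a\notin S$.

Suppose that $\mu_1,\dots,\mu_4\in S$ are distinct and that the vertices $y_i=z_{\mu_i}$ have degree sum at most $15$. They are $3^+$-vertices by Lemma~\ref{two}, so any two have degree sum at most $9$, and any three at most $12$. Let $A_i$ and $P_i$ be the sets of colors of $N_2$ and of $U_0\setminus\{\mu_i\}$, respectively, that appear at $y_i$. Then $|A_i|+|P_i|\le\deg(y_i)-1$. Say that $\nu\in P_i$ {\em catches} $\gamma\in N_2\setminus A_i$ at $y_i$ if a $(\nu,\gamma)$-path has ends $w$ and $y_i$.

Every $\gamma\in N_2\setminus A_i$ is caught at $y_i$. Otherwise, recoloring $wy_i$ with $\gamma$ keeps the coloring of $G-v$ acyclic, and then $(0,\mu_i),(1,a),(2,b)$ is valid for any $b\in N_2\setminus\{\gamma\}$. Thus $P_i\ne\emptyset$. So $|A_i|+|A_j|\le9-4=5$ for $i\ne j$, and no two of the sets $A_i$ cover $N_2$.

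A color catches a given $\gamma$ at no more than one vertex. The colors $a$ and $r$ catch nothing, since their paths from $w$ end at $u_1$ and $u_2$. The color $\mu_j$ catches only colors of $A_j$. Just three other colors remain in $U_0$, so the four sets $A_i$ cover $N_2$. Hence $\sum|P_i|\le11-6=5$, and we may assume that $P_i=\{\nu_i\}$ for $i\le3$ and $|P_4|\le2$. Now $\nu_i$ catches all of $N_2\setminus A_i$ at $y_i$. As no two of the sets $A_i$ cover $N_2$, the colors $\nu_1,\nu_2,\nu_3$ are distinct and differ from every $\mu_j$. They are therefore the three remaining colors. At $y_4$, the colors $\mu_i$ and $\nu_i$ catch only colors of $A_i$. So $|P_4|=2$, and $N_2$ is covered by $A_4$ and two further sets $A_i,A_j$. But $|A_4|+|A_i|+|A_j|\le12-3-2-2=5$, a contradiction.
\end{proof}

\subsection{Local structure on $4$-vertices}

In this subsection and the next, $d\in\{4,5\}$ and $u_0$ satisfies the following condition:
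\begin{equation}\tag{$*$}\label{hub}
\deg(u_0)\le5,\quad\text{or}\quad 6\le\deg(u_0)\le11-d\text{ and $vu_0$ lies in two triangles.}
\end{equation}
In the second case, fix two positions $p$ with $u_0u_p\in E(G)$ and call them the {\em sides}. Let $r_p$ be the color of $u_0u_p$. By Fact~\ref{clash}(c),
\begin{equation}\label{side}
\text{a good side $p$ never blocks $r_p$, and a position holding $r_p$ blocks no color of $N_p$ at $0$ or at $p$.}
\end{equation}
By \eqref{ni} we have $n_i\ge d-3$ for all $i\neq0$, so Lemma~\ref{light} applies. Call $i$ {\em tight} if $n_i=d-3$. If $i$ is tight, then $|U_0|=10-d$ and $U_0\cap U_i=\emptyset$. In that case the sides exist, and $i$ is not one of them.

A light color of $U_0$ is absent at every other position. If it is unused, it is therefore free at every position except $0$.

\begin{lemma}\label{twobad}
Suppose that $1$ and $2$ are the bad positions of an optimal state.
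\begin{enumerate}[label=(\alph*), nosep]
\item If $T_1=\emptyset$, then $1$ is tight, no used color is present at $1$, and $2$ is not a side.
\item If $T_1,T_2\ne\emptyset$ and $c_1$ is light, then every color of $T_1$ is blocked at $1$ by two good positions.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) There are $d-3$ good positions, so their colors form $N_1$ and position $1$ is tight. Hence no used color is present at $1$, and every unused color of $U_0$ is free at $1$. If $2$ is a side, we may therefore assume $c_1=r_2$. Since $n_2>d-3$, the set $T_2$ is nonempty. Its colors are free at $0$ by \eqref{side}, a contradiction.

(b) Let $\alpha\in T_1$, $\beta\in T_2$ and $\tau=c_1$. Position $2$ blocks $\alpha$ at $0$, so the positions blocking $\alpha$ at $1$ are good. There is at least one, by optimality. If $l$ is the only one, then $1\leftarrow\alpha$, $l\leftarrow\tau$ gives a state. The pair $(0,\beta)$ clashes with $(1,\tau)$, and hence not with $(l,\tau)$. So $\beta$ is free at $0$ in the new state, a contradiction.
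\end{proof}

\begin{lemma}\label{four}
If $v$ is a $4$-vertex and $u_0$ satisfies \eqref{hub}, then $\deg(u_0)+\deg(u_i)\ge16$ for $i=1,2,3$.
\end{lemma}
\begin{proof}
By \eqref{W} we have $W\le\deg(u_0)+\deg(u_i)-16$, so it suffices to show that no color is light. Take an optimal state.

\step{Case 1: $m=1$.} Let $k$ be bad. Then $n_k\le2$, so $|U_0|\ge5$ and the sides exist. Let $S$ consist of $U_0$ and the two colors at good positions. Since $L_k\subseteq S$ and $|S|\le8$, at most one color of $S$ is present at $k$. If such a color is the used color $c_p$, then $k$ is not a side, so $p$ is one. If no used color is present at $k$, choose a side $p\ne k$ with $r_p\in L_k$. In both cases $r_p$ equals $c_k$ or is free at $k$, by \eqref{side}, so we may assume $c_k=r_p$.

Now no color of $N_p$ can be blocked at $0$. As $n_p\ge2$, the set $N_p$ consists of the two colors at good positions, and $p$ is movable. Also $L_p\subseteq S$, so at most one color of $U_0$ is present at $p$. Thus some color of $U_0$ is absent at both $p$ and $k$. It is unused and free at $p$, contrary to Lemma~\ref{movable}.

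\step{Case 2: $m=2$.} Let $1,2$ be bad. If one of them is tight, the other is a side, so $T_1,T_2\ne\emptyset$ by Lemma~\ref{twobad}(a). For $i=1,2$, the colors of $T_i$ are blocked at $0$ by the other bad position, and hence at $i$ by $3$. So $c_3\in U_1\cap U_2$ is not light. A light color of $U_0$ could be placed at a bad position, contrary to Lemma~\ref{twobad}(b). Finally, $F$ has no light color by Lemma~\ref{light}.

\step{Case 3: $m=3$.} Here $F=L_0$, so a light color $\tau$ lies in $U_0$, and we may assume $c_1=\tau$. A color $\alpha\in N_1$ is blocked at $0$ by $2$, say. Then $1\leftarrow\alpha$, $3\leftarrow\tau$ gives a state with $m=2$, a contradiction.
\end{proof}

\subsection{Local structure on $5$-vertices}

\begin{lemma}\label{five}
Let $v$ be a $5$-vertex. Suppose that, in some cyclic order of its neighbors, $e\ge4$ of the five consecutive pairs are adjacent. Then $v$ does not have three $7^-$-neighbors with degree sum at most $13+e$.
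\end{lemma}
\begin{proof}
Suppose that it does, and let $u_0$ be a neighbor of least degree. Then $\deg(u_0)\le6$, and equality forces $e=5$. So \eqref{hub} holds. By \eqref{W},
\[
W\le e-4\le1.
\]

{\em There is a light color.} Otherwise at most $e-4$ colors are heavy, and none has weight above $1$. So the five positions can be listed as $x_1,\dots,x_5$ in such a way that, for each $i\le4$, the neighbors at $x_i$ and $x_{i+1}$ are joined by an edge whose color $\rho_i$ has $B(\rho_i)=\{x_i,x_{i+1}\}$. After reversing the list if necessary, $x_3$ or $x_4$ belongs to a $7^-$-vertex. Then $|L_{x_3}\cap L_{x_4}|\ge7-5=2$, so this intersection contains a color $\gamma\ne\rho_1$. Assign
\[
(x_1,\rho_2),\quad(x_2,\rho_3),\quad(x_3,\rho_4),\quad(x_4,\gamma),\quad(x_5,\rho_1).
\]
Fact~\ref{clash}(a) excludes every clash except one between $x_2$ and $x_4$, and Fact~\ref{clash}(c) excludes that one. This is a contradiction.

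Now take an optimal state. Then $|F|\ge3+m$, and every color of $F$ is neutral or heavy. By Fact~\ref{block}, a neutral $\gamma\in F$ is free at some position, which must be good. Moreover,
\begin{equation}\label{neutral}
\begin{array}{l}
\text{if a neutral $\gamma\in F$ is free only at $l$, then the two members of $B(\gamma)$}\\
\text{block it at the two positions outside $B(\gamma)\cup\{l\}$, one each.}
\end{array}
\end{equation}

\step{Case 1: $m=1$.} Let $k$ be bad. If $i$ is movable, then some used color is present at $i$, since otherwise every unused color of $L_i$ would be free there.

Suppose that some optimal state has three movable positions. Then a color of $F$ is free nowhere, and an unused color of $U_0$ is free at none of these three positions. By Fact~\ref{block}, all $\kappa-4$ unused colors are heavy. The used colors have total weight at least $2-8$, because $c_k\in U_0$ and one of them is present at a movable position. Thus $W\ge\Delta-4$. On the other hand, \eqref{W} gives $W\le3\Delta-17$. So $\Delta\ge7$ and $W\ge3$, a contradiction.

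Hence $k$ is tight, there are exactly two movable positions, and the remaining good position $l$ holds the only used color present at $k$. Let $p,q$ be the sides. If $c_k=r_p$, then \eqref{side} and $n_p\ge3$ give three movable positions. So $r_p$ is unused and is not free at $k$. It is therefore blocked at $k$ by $l$, and $l\ne p$ by \eqref{side}. The same holds for $q$, so $p$ and $q$ are the movable positions.

None of $k,l,p$ can block $r_p$ at $q$. Hence $r_p\in U_q$, and likewise $r_q\in U_p$. Position $k$ blocks no color at $p$ or $q$, because it blocks the colors of $F$ at $0$ and the colors of $U_0$ are absent at $k$. Since $l$ cannot block a color at both $p$ and $q$, every unused color lies in $U_p\cup U_q$. Counting also a used color present at $p$, we get $|U_p|+|U_q|\ge(\kappa-4)+2+1$. As $|U_0|+|U_k|=\kappa-2$ and $|U_l|\ge|U_0|=5$, we obtain $W\ge2$, a contradiction.

\step{Case 2: $m\ge3$.} For every bad $i$ the set $T_i$ is nonempty, and its colors are blocked at $i$. So some used color is present at $i$. If all colors of $F$ are heavy, then adding the weights in $F$, in $U_0$ and at the good positions gives
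\[
W\ge(3+m)-5-2(4-m)+m=4m-10\ge2.
\]
So $F$ has a neutral color $\gamma$. Then $m=3$, and $\gamma$ is free only at the good position, say $4$. By Lemma~\ref{light}, every light color $\tau$ lies in $U_0$.

By \eqref{neutral}, we may assume that $B(\gamma)=\{1,2\}$, where $1$ blocks $\gamma$ at $0$ and $2$ blocks it at $3$. Then $c_2\in U_3$, so $c_2\ne\tau$. If $\tau$ is unused or equals $c_3$, then $3\leftarrow\gamma$, $2\leftarrow\tau$ lowers $m$. So $\tau=c_1$, and $\tau$ is the only light color. This argument shows that, in every optimal state, each neutral color of $F$ is present at the position holding $\tau$.

Applying this before and after $4\leftarrow\gamma$, we see that all colors of $N_1$ are heavy. Thus $W\ge n_1-1$, and $1$ is tight. So only $4$ can block a color $\alpha\in T_1$ at $1$. Now $1\leftarrow\alpha$, $4\leftarrow\tau$ gives an optimal state in which $\gamma\in F$ is absent at the position holding $\tau$, a contradiction.

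\step{Case 3: $m=2$, and every optimal state has a bad position $i$ with $T_i=\emptyset$.} By Lemma~\ref{twobad}(a), both sides are good in every optimal state. Let $1,2$ be bad, with $T_1=\emptyset$, so that $3,4$ are the sides. If an unused color $\sigma$ were free at $3$, then moving $c_3$ to $1$ and putting $\sigma$ at $3$ would lower $m$ or make a side bad. The same holds for $4$. So no unused color is free at $3$ or $4$, and all colors of $F$ are heavy.

Every unused color of $U_0$ is free at $1$, so any given color of $U_0\setminus\{c_2\}$ can be made unused. Hence none of these colors is light. If $r_3\ne c_2$, make it unused. Then it is present at $4$ or is blocked there by $2$, so it is heavy. The same holds for $r_4$. As $r_3$ and $r_4$ are never light, the total weight of $U_0$ is at least $1$. Thus $W\ge5+1-4=2$, a contradiction.

\step{Case 4: $m=2$, and some optimal state has bad positions $1,2$ with $T_1,T_2\ne\emptyset$.} A color of $T_i$, $i=1,2$, is blocked at $0$ by the other bad position, and at $i$ by $3$ or $4$. So $T_1\cap T_2=\emptyset$ and $\omega(c_3)+\omega(c_4)\ge-2$. We record two facts about a bad position $i$.
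\begin{enumerate}[label=(\roman*), nosep]
\item If $c_i$ is light, then $c_3,c_4\in U_i$, and $N_i=T_i$ consists of heavy colors. This follows from Lemma~\ref{twobad}(b).
\item If $i$ is tight, $p$ is a side, and $r_p$ is unused and not heavy, then $r_p$ is free at $i$. Indeed, only $p$ could block it. This requires $c_p\in U_i$, so $p$ is good and \eqref{side} applies.
\end{enumerate}

Let $t$ be the number of light colors in $U_0$. The color of an edge $u_0u_j$ is not light, so $t\le3$ by \eqref{hub} and $e\ge4$. We may assume that $c_1$ is light if $t\ge1$, and that $c_2$ is also light if $t\ge2$.

Suppose $t\ge2$. By (i), neither $c_3$ nor $c_4$ is light, and a neutral $\gamma\in F$ has $B(\gamma)=\{1,2\}$. Such a $\gamma$ is free at both $3$ and $4$. Apply Lemma~\ref{twobad}(b) after $3\leftarrow\gamma$ and, separately, after $4\leftarrow\gamma$. For $\alpha\in T_1$ we find that $(1,\alpha)$ clashes with both $(3,\gamma)$ and $(4,\gamma)$, which is impossible. So all colors of $F$ are heavy and $W\ge5-3=2$, a contradiction.

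Hence $t\le1$. If all colors of $F$ are heavy, then $W\ge5-2-1=2$. So $F$ has a neutral color, which is free at $4$, say. By Lemma~\ref{light}, $c_4$ is not light, and we have a third fact.
\begin{enumerate}[label=(\roman*), nosep, start=3]
\item If $c_3$ is light and absent at $2$, then every neutral color of $F$ is free only at $4$ and is present at $2$. Indeed, it is not free at $3$ by Lemma~\ref{light}. Being absent at $4$, it cannot be blocked at $2$ by a good position, while one bad position must block it at $0$.
\end{enumerate}

\step{Subcase 4.1: $t=1$.} By (i), the colors of $N_1$ are heavy and $c_3\in U_1$. If $c_3$ is light, then $\omega(c_3)=-1$, and this is offset by the colors of $T_2$, which are heavy by (iii). So the colors of $L_0$ have total weight at least $n_1$. As $W\le1$ and $t=1$, position $1$ is tight and $U_0$ has no heavy color. Some side $p$ has $r_p$ unused, and $r_p$ is free at $1$ by (ii). Put it there, and move the light color to $2$. Now (i) shows that $c_3$ is not light and that the colors of $N_2$ are heavy too. Thus $W\ge n_1+n_2-1\ge3$, a contradiction.

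\step{Subcase 4.2: $t=0$.} Then $\lambda=c_3$ is the only light color, and we may assume $\lambda\notin U_2$. Every neutral $\gamma\in L_0$ belongs to $F$, either now or after another neutral color is put at $4$. By (iii) and \eqref{neutral}, we have $B(\gamma)=\{2,j\}$ with $j\in\{1,3\}$. Moreover, writing $j'=4-j$, the pairs $(2,c_2)$ and $(j,c_j)$ clash with $(0,\gamma)$ and $(j',\gamma)$, one each. If $j=3$, then $(3,\lambda)$ must clash with $(1,\gamma)$, and so $\lambda\in U_1$.

Suppose $B(\lambda)=\emptyset$. Then a neutral $\gamma\in F$ has $B(\gamma)=\{1,2\}$ and is blocked at $3$ by exactly one position $i$, which is bad. Now $i\leftarrow\lambda$, $3\leftarrow\gamma$ lowers $m$. Hence $\omega(\lambda)=-1$.

Suppose that $L_0$ has colors $\alpha,\gamma$ with $B(\alpha)=\{2,3\}$ and $B(\gamma)=\{1,2\}$. Then $B(\lambda)=\{1\}$, and $(1,\alpha)$ clashes with $(3,\lambda)$, hence not with $(2,\lambda)$. For any $\sigma\in L_1\cap L_3$, the assignment
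\[
(1,\alpha),\quad(2,\lambda),\quad(3,\sigma),\quad(4,\gamma)
\]
would be a state with $m\le1$. So $L_1\cap L_3=\emptyset$. Then $u_1$ and $u_3$ are $8^+$-vertices, and $u_0,u_2,u_4$ are the three $7^-$-neighbors with degree sum at most $18$. This gives $\deg(u_0)+\deg(u_2)\le12$ and $n_2\ge\kappa-10\ge4$. All colors of $N_2\setminus\{\lambda\}$ are heavy, so $W\ge3-1=2$, a contradiction.

Thus all neutral colors of $L_0$ have the same $j$. Then $N_2\setminus\{\lambda\}$ and $N_j\setminus\{\lambda\}$ consist of heavy colors. These sets are disjoint, since a heavy color is absent at no more than two positions. So the colors of $L_0$ have total weight at least $n_2+n_j-3$. It follows that $2$ and $j$ are tight and $U_0$ has no heavy color. In particular, $j'$ is a side. By (ii) with $i=2$, we may assume that $r_{j'}$ is used, necessarily at $2$ or at $j$. By \eqref{side}, this position blocks a neutral color of $F$ neither at $0$ nor at $j'$. This contradicts (iii) and \eqref{neutral}.
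\end{proof}

\section{The main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that some planar graph of maximum degree $\Delta$ has no acyclic edge coloring with $\Delta+6$ colors, and let $G$ be a minimal subgraph with no such coloring. The preceding lemmas apply to $G$. Delete its $2$-vertices, and let $H$ be a component of the remaining graph, embedded in the plane. By Lemma~\ref{two}, such a component exists, $\delta(H)\ge3$, and a vertex that has lost a neighbor still has at least seven $7^+$-neighbors. Degrees refer to $G$ unless we write $\deg_H$. Call a vertex of $H$ {\em small} if its degree is at most $5$, and {\em large} otherwise. A small vertex has lost no neighbor.

Give each vertex $u$ of $H$ the charge $\deg_H(u)-6$, and each face of length $\ell$ the charge $2\ell-6$. By Euler's formula, the total charge is $-12$. A {\em corner} $xvy$ is a pair of consecutive edges $xv,vy$ on the boundary walk of a face.

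\medskip
\noindent{\bf Discharging rules.}
\begin{enumerate}[label=(R\arabic*)]
\item For each corner $xvy$ of a $4^+$-face with $v$ small, the face gives $v$ the amount $\frac12$, plus $\frac14$ for each of $x,y$ that is large.
\item For each $3$-face $uvx$ with $u$ large and $v$ small, $u$ gives $v$ the amount in the table. It gives nothing in the cases not listed. The entries marked ``--'' do not occur, by Lemma~\ref{three}(a).
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccccc}
\deg(u)&6&7&8&9,10&\ge11\\\hline
\deg(v)=3&\text{--}&\text{--}&\text{--}&\frac12&\frac12\\
\deg(v)=4,\ x\text{ large}&0&0&\frac14&\frac13&\frac12\\
\deg(v)=5,\ x\text{ large}&0&\frac16&\frac14&\frac14&\frac14\\
\deg(v)=5,\ x\text{ small}&0&0&\frac18&\frac18&\frac18
\end{array}
\]
\end{enumerate}
We show that every final charge is nonnegative, which is a contradiction.

\step{Faces.} A $3$-face keeps its charge $0$. A face of length $\ell\ge4$ gives away at most $\ell/2\le2\ell-6$: count $\frac12$ for each corner, where a corner at a large vertex accounts for the two possible extra payments of $\frac14$.

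\step{$3$-vertices.} All neighbors are large by Lemma~\ref{three}(a), so each of the three corners brings $1$.

\step{$4$-vertices.} Such a vertex $v$ needs $2$. If it has a small neighbor $w$, then its other neighbors are $11^+$-vertices by Lemma~\ref{four}. The two corners not containing $vw$ then bring $1$ each.

Otherwise, let $s$ be the number of corners of $4^+$-faces at $v$. Each brings $1$, so we may assume $s\le1$. Then $4-2s$ neighbors lie on two $3$-faces at $v$. If these are all $8^+$-vertices, then $v$ receives at least $s+\frac12(4-2s)=2$. If one of them is a $7^-$-vertex, then the other three neighbors are $9^+$-vertices by Lemma~\ref{four}, and $v$ receives at least $s+\frac13(6-2s)\ge2$.

\step{$5$-vertices.} Such a vertex $v$ needs $1$. Let $e$ be the number of $3$-faces at $v$. If $e\le3$, then (R1) suffices. Otherwise Lemma~\ref{five} applies, and we use it in each case below.

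Let $e=5$. If $v$ has no small neighbor, then it has three $7^+$-neighbors, each giving at least $\frac13$. If it has one small neighbor and four $7^+$-neighbors, then it receives at least $6\cdot\frac16$. Otherwise it has a small neighbor and a second $6^-$-neighbor, so the other three are $8^+$-vertices. They make six payments, of which at most four equal $\frac18$. So $v$ receives at least $4\cdot\frac18+2\cdot\frac14=1$.

Let $e=4$. By (R1), we may assume that the corner of the $4^+$-face at $v$ contains a small neighbor. If $v$ has a second small neighbor, then the other three are $8^+$-vertices, and $v$ receives at least $\frac12+5\cdot\frac18$. If not, then $v$ has three $7^+$-neighbors, each on a $3$-face with $v$ and another large vertex. So $v$ receives at least $\frac34+3\cdot\frac16$.

\step{Large vertices.} A large vertex $u$ gives at most $1$ to each small neighbor. This is affordable if $u$ has at least six large neighbors. So assume that it has at most five. Then $\deg_H(u)=\deg(u)$. The {\em cost} of a corner at $u$ is the amount that $u$ gives there under (R2).

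A $6$-vertex gives nothing. A $7$-vertex pays at most $\frac16$ at each corner between a small and a large neighbor, and nothing elsewhere. The number of such corners is even, so it pays at most $1$. An $8$-vertex pays at most $8\cdot\frac14=2$. A $12^+$-vertex pays at most $\frac12\deg(u)\le\deg(u)-6$.

Let $\deg(u)=11$. Each corner costs at most $\frac12$, so we may assume that every corner has positive cost. As $11$ is odd, some corner lies between two small neighbors, one of which must be a $5$-vertex $v$. Both corners containing $uv$ cost at most $\frac14$, so $u$ pays at most $\frac92+\frac12=5$.

Finally, let $\deg(u)\in\{9,10\}$. Let $k$ be the number of $3$-neighbors $v$ such that $uv$ lies on two $3$-faces. A corner costs at most $\frac13$, unless it belongs to a $3$-face with a $3$-vertex, when it costs $\frac12$. If $v$ is a $3$-neighbor and $uv$ lies on just one $3$-face, transfer the excess $\frac16$ to the other corner containing $uv$. That corner costs nothing and takes at most two such transfers. Hence $u$ pays at most $(\deg(u)+k)/3$.

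If $\deg(u)=9$, then $k=0$ by Lemma~\ref{three}(b), and $u$ pays at most $3$. If $\deg(u)=10$ and $k\le2$, then $u$ pays at most $4$. Suppose that $\deg(u)=10$ and $k\ge3$, and fix three of the neighbors counted by $k$. There are at least two further small neighbors. By Lemma~\ref{three}(b), any two of them have degree sum at least $10$, so they are all $5$-vertices. Thus six corners cost $\frac12$ and the other four cost at most $\frac14$. Again $u$ pays at most $4$.
\end{proof}

\end{document}
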